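# Optimal time of validity of the KP-II approximation in two-dimensional FPU systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long waves of amplitude $\varepsilon^2$ on a two-dimensional Fermi–Pasta–Ulam lattice are known to follow the KP-II equation for times of order $\varepsilon^{-3}$. We determine how long this description lasts, and what replaces it, for the vector mass–spring system on the square lattice. A KP-II solution of any size that decays at the linear rate is shown to describe the lattice up to times $\varepsilon^{-5+\nu}$, for every $\nu>0$. For a family of KP-II solutions whose scattering states are dense in $L^2$, the approximation holds for all times $o(\varepsilon^{-5})$ and fails at every positive multiple of $\varepsilon^{-5}$. The lattice solution then follows an explicit harmonic wave up to times $\exp(\varepsilon^{-c})$. The data may contain small finite-energy perturbations with no smoothness or localization. The main tool is a modified energy whose growth exponent can be made arbitrarily small, however large the wave.

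## 1. Introduction

Long waves in a Fermi–Pasta–Ulam (FPU) chain are governed by the Korteweg–de Vries equation. If their amplitude is $\varepsilon^2$ and their length is $\varepsilon^{-1}$, this was proved by Schneider and Wayne [1] for times of order $\varepsilon^{-3}$. Extensions by a logarithmic factor in time are given in [2, 3], and finite-energy data are treated in [4].

On a two-dimensional lattice the corresponding model is the Kadomtsev–Petviashvili (KP-II) equation, derived formally in [5]. Hristov and Pelinovsky [6] justified it for the vector FPU system. Pelinovsky and Schneider [7] treated all directions of propagation in a scalar lattice, and Gallone and Pasquali [8] treated periodic lattices. These results concern a bounded interval of the slow time $\tau=\varepsilon^3t$. The linear stability of line solitary waves is studied in [9].

The characteristic behaviour of KP-II appears only as $\tau\to\infty$. Small solutions scatter [10], and Chen [11] has recently proved scattering for large localized data. The decay rate $\tau^{-1}$ appears in the asymptotics of small solutions [12, 13] and is conjectured in general [14]. Even if this decay is granted, the usual energy estimate lets errors grow like $\tau^{C}$, with $C$ proportional to the size of the wave. It therefore cannot show that a large wave on the lattice disperses for good, rather than returning or losing its energy to short waves and shear waves.

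*The aim of this paper is to find the exact time scale on which KP-II describes dispersing waves of the vector FPU system, and to follow these waves far beyond it.*

We use the model of [6]. The particle at $(j,k)\in\mathbb Z^2$ has displacement $(x_{j,k},y_{j,k})$, and the Hamiltonian is
$$
H=\sum_{j,k}\Big[\tfrac12\dot x^2+\tfrac12\dot y^2+V(\nabla_1x,\nabla_1y)+V(\nabla_2y,\nabla_2x)\Big],\tag{1.1}
$$
$$
V(r,s)=\tfrac12(c_1^2r^2+c_2^2s^2)+\tfrac13\alpha_1r^3+\tfrac12\alpha_2rs^2 .
$$
Here $\nabla_1,\nabla_2$ are forward differences in $j,k$, and $\nabla_i^-$ will denote backward differences. We assume that $\alpha_1\ne0$, that $\alpha_2$ is arbitrary, and that $0<c_2<c_1$. The last condition says that shear waves are slower than compression waves. The state of the lattice is
$$
U=(\dot x,\nabla_1x,\nabla_2x,\dot y,\nabla_1y,\nabla_2y)\in\ell^2(\mathbb Z^2).
$$
Solutions with small $\ell^2$ norm are global by conservation of $H$.

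Put $\xi=\varepsilon(j-c_1t)$, $\eta=\varepsilon^2k$, $\tau=\varepsilon^3t$. For a function $X(\xi,\eta,\tau)$, let $U[X]$ be the state with $x=\varepsilon X$ and $y=0$. Its $\ell^2$ norm is of order $\varepsilon^{1/2}$. The KP-II equation is
$$
\mathcal K(X):=2c_1X_{\xi\tau}+\tfrac{c_1^2}{12}X_{\xi\xi\xi\xi}+2\alpha_1X_\xi X_{\xi\xi}+c_2^2X_{\eta\eta}=0 .\tag{1.2}
$$
Let $(p,q)$ be dual to $(\xi,\eta)$. In terms of the strain $A=X_\xi$, the equation reads
$$
(\partial_\tau+i\omega_0(D))A=-\frac{\alpha_1}{2c_1}\partial_\xi(A^2),\qquad \omega_0=-\frac{c_1p^3}{24}+\frac{c_2^2q^2}{2c_1p}.\tag{1.3}
$$
The exact frequency of right-moving harmonic waves, in the lattice frame and in the slow frame, is
$$
\Omega=2\operatorname{sgn}(p)\Big(c_1^2\sin^2\tfrac{\varepsilon p}2+c_2^2\sin^2\tfrac{\varepsilon^2q}2\Big)^{1/2},\qquad \omega_\varepsilon=\varepsilon^{-3}(\Omega-c_1\varepsilon p).
$$
On compact subsets of $\{p\neq0\}$,
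$$
\omega_\varepsilon=\omega_0+\varepsilon^2\omega_1+O(\varepsilon^4),\qquad \omega_1=\frac{c_1^2p^6/360-\omega_0^2}{2c_1p}.\tag{1.4}
$$
We write $\langle\tau\rangle=1+|\tau|$ and $\lambda(\tau)=\log(2+|\tau|)$.

**Theorem 1.** *Let $A\in C(\mathbb R;H^2(\mathbb R^2))$ be a real solution of (1.3), with $A(0)\in L^r$ for some $r\in[1,2)$, such that*
$$
\sup_\tau\,\langle\tau\rangle\|A(\tau)\|_{W^{3,\infty}}<\infty,\qquad \lim_{L\to\infty}\ \sup_{\tau,\eta}\ \sup_{|\xi|\ge L\langle\tau\rangle}\langle\tau\rangle|A(\xi,\eta,\tau)|=0 .\tag{1.5}
$$
*Put $U_A=\varepsilon^2(-c_1A,A,0,0,0,0)$. For all $\nu,\sigma>0$ there are $c,\varepsilon_0>0$ with the following property. If $\varepsilon<\varepsilon_0$ and a solution of the FPU system satisfies $\|U(0)-U_A(0)\|_{\ell^2}\le\varepsilon^{1/2+\sigma}$, then*
$$
\|U(t)-U_A(t)\|_{\ell^2}\le\varepsilon^{1/2+c}\qquad\text{for }0\le t\le\varepsilon^{-5+\nu}.
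$$

**Remark 1.** No smallness, zero-mass condition or bound on antiderivatives of $A$ is required. Admissible lattice data exist for all small $\sigma$, by Lemma 3 below. Hypothesis (1.5) concerns the limit equation alone. We verify it for the family in the next theorem, but we do not prove it for all localized data.

**Theorem 2.** *Let $X_+$ be real, with $\widehat X_+\in C_c^\infty(\{p\ne0\})$. There is a solution $X$ of (1.2) such that $A=X_\xi$ satisfies the hypotheses of Theorem 1 and*
$$
\|A(\tau)-e^{-i\tau\omega_0(D)}\partial_\xi X_+\|_{L^2}\to0\qquad(\tau\to\infty).
$$
*Given $0<\sigma'<\sigma\le2$, there are $c,C,\varepsilon_0>0$ with the following property. If $\varepsilon<\varepsilon_0$ and $\|U(0)-U[X](0)\|_{\ell^2}\le\varepsilon^{1/2+\sigma}$, then for $0\le t\le\exp(\varepsilon^{-c})$,*
$$
\|U(t)-U[X](t)\|_{\ell^2}\le C\varepsilon^{1/2}\big(\varepsilon^{\sigma'}+\varepsilon^2\tau\big),\tag{1.6}
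$$
$$
\|U(t)-U[e^{-i\tau\omega_\varepsilon(D)}X_+](t)\|_{\ell^2}\le C\varepsilon^{1/2}\big(\varepsilon^{\sigma'}+\langle\tau\rangle^{-1}\lambda(\tau)^4\big).\tag{1.7}
$$
*Moreover, at $t=s_0\varepsilon^{-5}$ with any fixed $s_0>0$,*
$$
\lim_{\varepsilon\to0}\varepsilon^{-1}\|U(t)-U[X](t)\|_{\ell^2}^2=(1+c_1^2)\iint|e^{-is_0\omega_1}-1|^2p^2|\widehat X_+|^2\,dp\,dq,\tag{1.8}
$$
*and this limit is positive unless $X_+=0$.*

**Remark 2.** The states $\partial_\xi X_+$ have arbitrary size and are dense in real $L^2$. By (1.6) and (1.8), KP-II is accurate for $t=o(\varepsilon^{-5})$, and this range is optimal. The comparison wave in (1.7) is an exact solution of the harmonic lattice, and it is accurate as soon as $t\gg\varepsilon^{-3}$. The two descriptions overlap. Together they exclude recurrence, and any appreciable transfer of energy to short waves or shear waves, for exponentially long times.

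**Remark 3.** The condition $c_2<c_1$ is used only for the $y$-component. If $\alpha_2=0$ and $y\equiv0$, which is the scalar lattice of [5], both theorems hold for every $c_2>0$.

Both theorems follow from a stability estimate, Proposition 1, in which the growth exponent $C$ is replaced by an arbitrarily small one. Its proof divides the error into three parts.

- Short, oblique, left-moving and shear waves fall behind the KP wave. A monotone weight controls them, although some of them are resonant with it. Such weights go back to Kato [15] and Alinhac [16], and were used for FPU chains by Mizumachi [17].
- Waves travelling with the KP wave are non-resonant with it, by the identity used by Bourgain [18]. They are removed by a normal-form correction of the energy, in the spirit of [19, 20].
- The longest waves receive a large weight in the energy. This is affordable because they are only weakly forced.

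For Theorem 2 we also need an approximate solution that remains accurate after KP-II has failed. We obtain it by inserting the exact lattice frequency into the inverse scattering map of KP-II.

Section 2 contains this construction and a multiplier estimate. Theorems 1 and 2 are proved in Sections 3 and 4. Section 5 lists the questions that remain.

## 2. Preliminary results

Constants in $\lesssim$ do not depend on $\varepsilon$ or $\tau$. We regard a lattice function $h$ as a function of the grid points $(\xi,\eta)$ and set
$$
(h_1,h_2)=\varepsilon^3\sum h_1h_2,\qquad \|h\|_r^r=\varepsilon^3\sum|h|^r,\qquad \widehat h(p,q)=\frac{\varepsilon^3}{2\pi}\sum h\,e^{-i(p\xi+q\eta)} .
$$
Then $\|h\|:=\|h\|_2$ is the $L^2$ norm of $\widehat h$ on the rectangle $|p|\le\pi/\varepsilon$, $|q|\le\pi/\varepsilon^2$. Fourier multipliers on the lattice have symbols defined on this rectangle.

If $h$ is the restriction of a function on $\mathbb R^2$ whose Fourier transform is supported in the rectangle, then $\|h\|=\|h\|_{L^2(\mathbb R^2)}$. In general, by [6, Lemma 2],
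$$
\|h\|\le C_s\|h\|_{H^s(\mathbb R^2)},\qquad s>1.\tag{2.1}
$$

The first lemma uses the $\bar\partial$ method of [21]. Solvability for large real data is due to Grinevich and Novikov [22]. Measuring the oscillation in negative Sobolev norms follows [23].

**Lemma 1.** *Let $X_+$ be as in Theorem 2 and let $\varepsilon$ be small. There is a smooth real function $Q(\xi,\eta,\tau,s)$ that solves (1.2) for each fixed $s$, is independent of $\varepsilon$ at $s=0$, and has the form*
$$
Q=Q_0+Q_1,\qquad Q_0=e^{-i\tau\omega_0(D)-is(\omega_\varepsilon-\omega_0)(D)}X_+ .
$$
*Put $\Lambda=1+|\xi|+|\eta|+|\tau|$. If $|s|\le|\tau|$, and $\partial^\alpha$ is a derivative of positive order containing $n$ derivatives in $s$, then*
$$
|\partial^\alpha Q_0|\lesssim\varepsilon^{2n}\Lambda^{-1},\qquad |\partial^\alpha Q_1|\lesssim\varepsilon^{2n}\Lambda^{-2}\lambda(\Lambda)^4 .\tag{2.2}
$$

*Proof.* Parametrize $\{p\neq0\}$ by $z=z_1+iz_2\in\mathbb C\setminus\mathbb R$, with $p=-2z_2$ and $q=-2(c_1/c_2)z_1z_2$. Put
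$$
\theta=p\xi+q\eta-\tau\omega_0-s(\omega_\varepsilon-\omega_0),\qquad T=Fe^{i\theta},\qquad c_0=-\frac{c_1^2}{2\pi\alpha_1}.
$$
Choose $F\in C_c^\infty(\mathbb C\setminus\mathbb R)$ so that $Q_0=c_0\int T\,dz$, where $dz$ is area measure. Since $X_+$ is real, $T(\bar z)=\overline{T(z)}$.

*Construction.* Let $\bar\partial^{-1}$ be convolution with $1/(\pi z)$. Let $\mathcal Ch=\bar\partial^{-1}(T\bar h)$, a compact real-linear operator on $L^2(\Delta)$, where $\Delta$ is an open disc containing $\operatorname{supp}F$.

A bounded continuous solution of $\bar\partial h=T\bar h$ is a constant multiple of $\exp\bar\partial^{-1}(T\bar h/h)$, by Liouville's theorem. Hence it vanishes identically if it tends to zero at infinity, and it has no zeros otherwise. In particular $1-\mathcal C$ is invertible. Define
$$
m=1+\mathcal Cm,\qquad Q=c_0\int T\bar m\,dz .
$$
By uniqueness $m(\bar z)=\overline{m(z)}$, so $Q$ is real.

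*The equation.* Use the variables $t_1=\xi$, $t_2=c_1\eta/(2c_2)$, $t_3=c_1\tau/24$, and put $P=zt_1+z^2t_2-4z^3t_3$. Then $T=F_se^{\bar P-P}$ with $F_s$ independent of the $t_i$. Thus $\phi=e^Pm$ solves $\bar\partial\phi=F_s\bar\phi$. Differential operators in the $t_i$ with real coefficients preserve this equation.

Write $m=1+m_1/z+m_2/z^2+\cdots$ at infinity, and put $Y=-2m_1$, $W=\partial_1Y$. The function $e^{-P}(\partial_2-\partial_1^2-W)\phi$ is $O(1/z)$, so it vanishes. Its coefficient of $1/z$ gives
$$
2\partial_1m_2+Wm_1=\partial_2m_1-\partial_1^2m_1 .
$$
This identity shows that
$$
e^{-P}\big(\partial_3+4\partial_1^3+6W\partial_1+3(\partial_1W)+3(\partial_2Y)\big)\phi
$$
is also $O(1/z)$, so it vanishes too. Cross-differentiating and dividing by $\phi$ gives
$$
\partial_3W+\partial_1^3W+6W\partial_1W+3\partial_2^2Y=0 .
$$
This is (1.2) for $Q=c_1^2Y/(4\alpha_1)$.

*Decay.* For $|s|\le|\tau|$ we have $\theta=p\xi+q\eta-\tau\omega$, with $\omega=\omega_0+O(\varepsilon^2)$ in every $C^n$ norm near $\operatorname{supp}F$. The Hessian determinant of $\omega_0$ is a nonzero constant. Stationary phase gives the bound for $Q_0$.

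Write $\lambda=\lambda(\Lambda)$. We claim that for smooth $G$ supported near $\operatorname{supp}F$,
$$
\|Ge^{i\theta}\|_{H^{-1}}\lesssim\Lambda^{-1}\lambda^2,\qquad \|Ge^{i\theta}\|_{H^{-1/2}}\lesssim\Lambda^{-1/2}\lambda .\tag{2.3}
$$
We may work in the variable $\mathbf p=(p,q)$, take $\Lambda$ large, and assume that $G$ is supported in a ball on which $\nabla\omega$ is bi-Lipschitz. If $\mathbf p_0$ minimizes $|\nabla\theta|$ on that ball, then $|\nabla\theta|\gtrsim\Lambda|\mathbf p-\mathbf p_0|$ and $|\nabla^2\theta|\lesssim\Lambda$.

Cut off the disc $|\mathbf p-\mathbf p_0|\lesssim\Lambda^{-1/2}$ and integrate by parts once outside it. This gives $Ge^{i\theta}=\operatorname{div}h_1+h_2$ with
$$
\|h_1\|_{L^2}\lesssim\Lambda^{-1}\lambda^{1/2},\qquad \|h_2\|_{L^1}\lesssim\Lambda^{-1}\lambda,\qquad \|h_2\|_{L^2}\lesssim1 .
$$
Splitting at frequency $\Lambda$ gives $\|h_2\|_{H^{-1}}\lesssim\lambda^{1/2}\|h_2\|_{L^1}+\Lambda^{-1}\|h_2\|_{L^2}$. This proves the first bound in (2.3). The second follows by interpolation with $L^2$.

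The operator $\mathcal C$ maps $L^2(\Delta)$ boundedly into $H^1(\Delta)$, and $H^1\cdot H^1\subset H^{1/2}$. Hence $\|\mathcal C^2\|\lesssim\Lambda^{-1/2}\lambda$. For bounded $\Lambda$, the functions $T$ form a precompact set in $C(\bar\Delta)$. Therefore $(1-\mathcal C)^{-1}$ is uniformly bounded.

Each derivative in $\xi,\eta,\tau,s$ multiplies $T$ by a smooth imaginary function $G$, which is $O(\varepsilon^2)$ for a derivative in $s$. Differentiating $m-1=\mathcal C1+\mathcal C(m-1)$ and using (2.3), we obtain by induction
$$
\|\partial^\alpha(m-1)\|_{L^2(\Delta)}\lesssim\varepsilon^{2n}\Lambda^{-1}\lambda^2\qquad(|\alpha|\ge0).
$$

Now write
$$
Q_1=\frac{c_0}{\pi}\iint\frac{T(z)\overline{T(z')}}{\bar z-\bar z'}\,dz\,dz'+c_0\int T\,\overline{\mathcal C(m-1)}\,dz .
$$
In the second term, move the Cauchy transform onto the first factor $T$. The term is then bounded by $\|T\|_{H^{-1}}\|m-1\|_{L^2(\Delta)}$, and its derivatives are bounded in the same way.

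In the first term, one derivative produces the factor $G(z)-G(z')$. The kernel then becomes a combination, with smooth coefficients, of $1$ and $(z-z')/(\bar z-\bar z')$. Such a kernel defines an operator of order $-2$, so the term is bounded by $\|T\|_{H^{-1}}^2$. Further derivatives only add smooth factors. This proves (2.2). $\square$

For a function $g$ on $\mathbb R^2$ and lattice functions $h_1,h_2$, define
$$
I[\mu](g,h_1,h_2)=\frac1{2\pi}\iint\mu(\mathbf p_1,\mathbf p_2)\,\widehat g(\mathbf p_1)\,\widehat h_1(\mathbf p_2)\,\widehat h_2(-\mathbf p_1-\mathbf p_2)\,d\mathbf p_1\,d\mathbf p_2 .
$$
With this normalization, $I[1]=(g,h_1h_2)$.

**Lemma 2.** *Suppose that $\widehat g$ and $\mu(\cdot,\mathbf p_2)$ are supported in a fixed compact set, and that $|\partial_{\mathbf p_1}^\alpha\mu|\le M(\mathbf p_2)$ for $|\alpha|\le3$. Then*
$$
|I[\mu]|\lesssim\|g\|_{L^\infty}\min\big\{\|M\|_{L^\infty}\|h_1\|\|h_2\|,\ \|M\|_{L^2}\|h_1\|\|h_2\|_1,\ \|M\|_{L^2}\|h_1\|_1\|h_2\|\big\}.
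$$

*Proof.* Expand $\mu=\sum_n\mu_n(\mathbf p_2)e^{in\cdot\mathbf p_1}$ in a Fourier series on a fixed square. Then $|\mu_n|\lesssim(1+|n|)^{-3}M$ and
$$
I[\mu]=\sum_n\big(g(\cdot+n),\,h_2\,\mu_n(D)h_1\big).
$$
Apply Hölder's inequality, together with $\|\mu_n(D)h\|_\infty\lesssim\|\mu_n\|_{L^2}\|h\|$ and $\|\mu_n(D)h\|\lesssim\|\mu_n\|_{L^2}\|h\|_1$. $\square$

## 3. Proof of Theorem 1

Fix an even cutoff $\psi\in C_c^\infty(-2,2)$ that equals $1$ on $[-1,1]$ and is nonincreasing on $[0,\infty)$. A dot denotes $d/dt$ at fixed $(j,k)$, and a prime denotes $d/d\tau$.

### Step 1. Decomposition

For a smooth function $X$, write $\nabla_1(\varepsilon X)=\varepsilon^2a$, $\nabla_2(\varepsilon X)=\varepsilon^2b$ and
$$
U=U[X]+\varepsilon^2R,\qquad R=(w,u,v,\tilde w,\tilde u,\tilde v).
$$
Then $\|U-U[X]\|_{\ell^2}=\varepsilon^{1/2}\|R\|$ and $\nabla_2u=\nabla_1v$. The equations of motion become
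$$
\begin{aligned}
\dot u&=\nabla_1w,\quad \dot v=\nabla_2w,&\dot w&=\nabla_1^-(c_1^2u+\varepsilon^2N_u)+\nabla_2^-(c_2^2v+\varepsilon^2N_v)+\varepsilon^3f_1,\\
\dot{\tilde u}&=\nabla_1\tilde w,\quad \dot{\tilde v}=\nabla_2\tilde w,&\dot{\tilde w}&=\nabla_1^-(c_2^2\tilde u+\varepsilon^2N_{\tilde u})+\nabla_2^-(c_1^2\tilde v+\varepsilon^2N_{\tilde v})+\varepsilon^3f_2 .
\end{aligned}\tag{3.1}
$$
Here $\varepsilon^5f=\varepsilon^5(f_1,f_2)$ is the force minus the acceleration for the displacement $(\varepsilon X,0)$. Subscripts on $N$ denote partial derivatives of
$$
N=\Big[\alpha_1\big(au^2+\tfrac13u^3\big)+\tfrac{\alpha_2}2(a+u)\tilde u^2\Big]+\Big[\tfrac{\alpha_1}3\tilde v^3+\tfrac{\alpha_2}2(2b+v)v\tilde v\Big].
$$
The two brackets belong to the horizontal and the vertical springs, respectively.

For Theorem 1 we take a regularized antiderivative of $A$. Let $\rho=\varepsilon^\beta$, with $\beta>0$ small, and let
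$$
\Pi_\rho=(1-\psi(p/\rho))\,\psi(\rho p)\,\psi(\rho q).
$$
Let $J$ be a standard mollifier in $\tau$ of width $\rho^5$, and set
$$
X=\partial_\xi^{-1}J\,\Pi_\rho A .\tag{3.2}
$$
For some absolute constant $m$, all derivatives of $X$ up to order six are $O(\rho^{-m})$ in $L^2$ and $O(\rho^{-m}\langle\tau\rangle^{-1})$ in $L^\infty$. Here we used (1.5) and conservation of $\|A\|_{L^2}$.

### Step 2. Residual terms

For any smooth $X$, Taylor's formula gives
$$
f_1=\mathcal K(X)+\varepsilon^2\mathcal R_1(X)+\varepsilon^2\mathcal R_2(X),\qquad f_2=\varepsilon^3\mathcal R_3(X).\tag{3.3}
$$
The term $\mathcal R_1$ is linear in $X$. It is a combination of averages, over spatial translations of length at most $\varepsilon$, of derivatives of orders two to six. The terms $\mathcal R_2,\mathcal R_3$ are sums of products of two such averages of derivatives of orders one to four.

**Lemma 3.** *For the choice (3.2) there is $\delta>0$ such that, after increasing $m$,*
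$$
\varepsilon^{-1/2}\|U[X]-U_A\|_{\ell^2}\lesssim\rho^\delta\lambda(\tau)+\varepsilon\rho^{-m},\qquad \|f\|\lesssim\rho^\delta\lambda(\tau)\langle\tau\rangle^{-1}+\varepsilon^2\rho^{-m}.
$$

*Proof.* The Gagliardo–Nirenberg inequality gives
$$
\|A^2\|_{H^3}\lesssim\|A\|_{L^2}\|A\|_{W^{3,\infty}}\lesssim\langle\tau\rangle^{-1}.
$$
By Duhamel's formula, $\|A\|_{H^2}\lesssim\lambda(\tau)$ and
$$
\|\psi(D_\xi/\rho)A(\tau)\|_{L^2}\le\|\psi(D_\xi/\rho)A(0)\|_{L^2}+C\rho\lambda(\tau).
$$
Since $A(0)\in H^2\cap L^r$, the first term on the right is bounded by a positive power of $\rho$, by the Hausdorff–Young inequality. Interpolation now gives, for some $\delta\in(0,\frac12]$,
$$
\|(1-\Pi_\rho)A\|_{H^{3/2}}\lesssim\rho^\delta\lambda(\tau).
$$
By (1.3), $\|\partial_\tau\Pi_\rho A\|_{H^{3/2}}\lesssim\rho^{-9/2}$. Hence $\Pi_\rho A$ varies by $O(\rho^{1/2})$ in $H^{3/2}$ over the width of $J$. The first estimate follows from these two facts and (2.1).

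Applying $J\Pi_\rho$ to (1.3) gives
$$
\mathcal K(X)=\alpha_1\partial_\xi\Big[(J\Pi_\rho A)^2-J(\Pi_\rho A)^2+J\big((\Pi_\rho A)^2-A^2\big)+J(1-\Pi_\rho)A^2\Big].
$$
The operators $J$ and $\Pi_\rho$ are uniformly bounded on $L^\infty$. In $L^2$, the first difference therefore contributes $O(\rho^{1/2}\langle\tau\rangle^{-1})$, and the next term contributes $O(\rho^\delta\lambda\langle\tau\rangle^{-1})$. The last term contributes $O(\rho\|A^2\|_{H^2})=O(\rho\langle\tau\rangle^{-1})$.

All terms in (3.3) have frequencies $O(1/\rho)$, so their lattice norms equal their $L^2$ norms. This gives the second estimate. $\square$

### Step 3. Energy estimates

This step applies to any $X$. For $\tau\ge1$ put
$$
\chi=(1+\xi^2/\tau^2)^{-1/2}.
$$

**Proposition 1.** *There is a constant $C_*$, depending only on the spring constants, for which the following holds. Given $C_0>0$ and a compact symmetric set $\Sigma\subset\{p\ne0\}$, there is a constant $C$ with the property below.*

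*Suppose that on $[0,\tau_1]$*
$$
\|a\|_\infty+\|b\|_\infty+\varepsilon^{-1}\|\dot a\|_\infty+\varepsilon^{-1}\|\dot b\|_\infty\le C_0\langle\tau\rangle^{-1}.\tag{3.4}
$$
*Suppose also that for some $\kappa\in[0,1]$ there is a real function $g\in C^1([1,\tau_1];L^2(\mathbb R^2))$, with Fourier transform supported in $\Sigma$, such that*
$$
\begin{gathered}
\|\varepsilon^{-1}\dot a-g\|_\infty+\|\varepsilon^{-1}\dot b\|_\infty\le\kappa\tau^{-1}+C_0\tau^{-3/2},\\
|g|\le(\kappa+C_0\chi)\tau^{-1},\qquad \|(\partial_\tau+i\omega_\varepsilon(D))g\|_{L^\infty}\le C_0\tau^{-2}.
\end{gathered}\tag{3.5}
$$
*Let $C\le K\le\varepsilon^{-1/C}$, and put $\gamma=C_*\kappa+C/K$ and*
$$
\Theta(\tau)=K^C\Big(\langle\tau\rangle^\gamma\|R(0)\|+\int_0^\tau\Big(\frac{\langle\tau\rangle}{\langle s\rangle}\Big)^{\gamma}\|f(s)\|\,ds\Big).
$$
*If $K^C\Theta(\tau_1)\lambda(\tau_1)^{1/2}\le1$, then $\|R(\tau)\|\le\Theta(\tau)$ on $[0,\tau_1]$.*

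In the rest of this step, implicit constants and the exponents in $K^{O(1)}$ depend only on $C_0$, $\Sigma$ and the spring constants. The constant $C$ is chosen last, larger than all of them. In particular $\varepsilon K^{O(1)}\le1/K$. By continuity we may assume
$$
K^C\|R(\tau)\|\lambda(\tau)^{1/2}\le2 .\tag{3.6}
$$

The basic energy is
$$
E_0=\Big(1,\ \tfrac12\big(w^2+c_1^2u^2+c_2^2v^2+\tilde w^2+c_2^2\tilde u^2+c_1^2\tilde v^2\big)+\varepsilon^2N\Big).
$$
It is equivalent to $\|R\|^2$, because $\|R\|_\infty\le\varepsilon^{-3/2}\|R\|$. By (3.1),
$$
E_0'=\big(\varepsilon^{-1}\dot a,\ \alpha_1u^2+\tfrac{\alpha_2}2\tilde u^2\big)+\alpha_2(\varepsilon^{-1}\dot b,v\tilde v)+(w,f_1)+(\tilde w,f_2).\tag{3.7}
$$
We add three corrections to $E_0$ for $\tau\geq1$.

**The weighted energy.** Let $\varphi(j)=\arctan(\xi/\tau)$, defined for real $j$. Define $E_1$ as $E_0$ with weights. The energy of the horizontal spring between $j$ and $j+1$ receives the weight $\varphi(j+\frac12)$, and every other term receives $\varphi(j)$. Put
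$$
G_j=(w_j+c_1u_j,\ w_{j+1}+c_1u_j,\ v_j,\ \tilde w_j,\ \tilde u_j,\ \tilde v_j),\qquad \mathcal D=\varepsilon^{-2}\|\chi G\|^2,
$$
$$
\Gamma(p,q)=|p|+\frac{|q|}{|p|+1/\tau}.
$$

**Lemma 4.** *For some $c_3>0$,*
$$
\|\Gamma\,\widehat{\chi u}\|_{L^2}\lesssim\mathcal D^{1/2}+\|R\|,\tag{3.8}
$$
$$
E_1'+c_3\tau^{-1}\mathcal D\lesssim\tau^{-1}\|R\|^2+\|f\|\|R\| .\tag{3.9}
$$

*Proof.* We have $|\nabla_1\chi|\lesssim\varepsilon\chi/\tau$. The difference $c_1\nabla_1u$ is a difference of components of $G$ at neighbouring sites. This gives the bound for $p\,\widehat{\chi u}$.

Since $\chi$ is independent of $k$ and $\nabla_2u=\nabla_1v$,
$$
\nabla_2(\chi u)=\nabla_1(\chi v)-(\nabla_1\chi)\,v_{j+1}.
$$
Here $\|\chi v\|\le\varepsilon\mathcal D^{1/2}$, and the last term has norm $O(\varepsilon^2\tau^{-1}\mathcal D^{1/2})$. Take Fourier transforms and divide by $\varepsilon^2(|p|+1/\tau)$. This completes the proof of (3.8).

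The set $\{\Gamma\le L\}$ has area $O(L^3)$ for $L\ge1$, so $(1+\Gamma)^{-1}\in L^4$ uniformly. The Hausdorff–Young and Hölder inequalities give $\|\chi u\|_4^2\lesssim\mathcal D+\|R\|^2$. Since $|R|\lesssim|u|+|G|$,
$$
(\chi^2,|R|^3)\lesssim\|u\|\|\chi u\|_4^2+\|R\|_\infty\varepsilon^2\mathcal D\lesssim\|R\|\big(\mathcal D+\|R\|^2\big).\tag{3.10}
$$

We now differentiate $E_1$ in $t$, using
$$
\partial_j\varphi=\varepsilon\chi^2/\tau,\qquad \dot\varphi=-c_1\partial_j\varphi+O(\varepsilon^3/\tau),\qquad \partial_j^3\varphi=O(\varepsilon^3/\tau).
$$
The vertical fluxes cancel on summation in $k$. With $s_j=c_1^2u_j+\varepsilon^2N_u$, the horizontal flux of the $x$-component contributes the sum over the lattice of
$$
-s_j\Big[\big(\varphi(j+\tfrac12)-\varphi(j)\big)w_j+\big(\varphi(j+1)-\varphi(j+\tfrac12)\big)w_{j+1}\Big].
$$
Replace these two differences by $\frac12\partial_j\varphi$ at $j+\frac14$ and $j+\frac34$. In the terms containing $\dot\varphi$, replace $\partial_j\varphi$ at $j$ and at $j+\frac12$ by the mean of its values at the two adjacent quarter points. Each replacement costs $O(\varepsilon^3/\tau)$. The terms quadratic in $(w,u)$ then combine into the sum of
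$$
-\frac{c_1}4\Big[\partial_j\varphi(j+\tfrac14)\,(w_j+c_1u_j)^2+\partial_j\varphi(j+\tfrac34)\,(w_{j+1}+c_1u_j)^2\Big].
$$

The same computation applies to the $y$-component, with each square replaced by
$$
\tilde w^2+c_2^2\tilde u^2+2\frac{c_2^2}{c_1}\tilde w\tilde u\ \ge\ \Big(1-\frac{c_2}{c_1}\Big)\big(\tilde w^2+c_2^2\tilde u^2\big).
$$
The vertical springs contribute $-\frac{c_1}2\partial_j\varphi\,(c_2^2v^2+c_1^2\tilde v^2)$. After division by $\varepsilon^3$, all these terms together are at most $-2c_3\tau^{-1}\mathcal D$, for some $c_3>0$.

The remaining terms are the errors just described, the terms with $\varepsilon^2N$ or its derivatives multiplied by $\dot\varphi$ or $\partial_j\varphi$, and the weighted version of (3.7). By (3.4), their contribution to $E_1'$ is
$$
O\big(\tau^{-1}\|R\|^2+\tau^{-1}(\chi^2,|R|^3)+\|f\|\|R\|\big).
$$
Now (3.10) and (3.6) give (3.9). $\square$

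**The longest waves.** Put $p_0=\tau^{-3/4}$ and define the multipliers
$$
B=\psi\Big(\frac p{p_0}\Big)\psi\Big(\frac q{Kp_0}\Big),\qquad S=\Big(1-\psi\Big(\frac p{p_0}\Big)\Big)\psi\Big(\frac pK\Big)\psi\Big(\frac q{Kp}\Big),\qquad Z=1-B-S .
$$
On the support of $Z$ we have $\Gamma\gtrsim K$. Let
$$
E_2=\tfrac12\big(\|Bw\|^2+c_1^2\|Bu\|^2+c_2^2\|Bv\|^2\big).
$$

By (3.4), each of $N_u,N_v$ splits as $N^{(1)}+N^{(2)}$ with
$$
\|N^{(1)}\|\lesssim\tau^{-1}\|R\|,\qquad \|N^{(2)}\|_1\lesssim\|R\|^2.\tag{3.11}
$$
The symbol $B$ is nonincreasing in $\tau$, and its support has area $O(Kp_0^2)$. On this support the symbols of $\varepsilon^{-1}\nabla_i^-$ are $O(p_0)$. The linear terms in (3.1) cancel, and we obtain
$$
E_2'\lesssim E_2^{1/2}\big(\tau^{-7/4}\|R\|+K^{1/2}\tau^{-3/2}\|R\|^2+\|f\|\big).\tag{3.12}
$$

**The right-moving waves.** Define the real function $r$ by
$$
\widehat r=\tfrac12(\widehat u-\mathsf m\widehat w),\qquad \mathsf m=\frac{e^{i\varepsilon p}-1}{i\Omega},\qquad |\mathsf m|\le\frac1{c_1}.
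$$
From (3.1) and $\nabla_2u=\nabla_1v$,
$$
(\partial_\tau+i\omega_\varepsilon)\widehat r=-\tfrac12\mathsf m\,\big[\varepsilon^{-1}\nabla_1^-N_u+\varepsilon^{-1}\nabla_2^-N_v+f_1\big]^{\wedge}.\tag{3.13}
$$
Choose $n>0$ with $\Sigma\subset\{|p|\ge8n\}$, and put
$$
P=\psi(p/n),\qquad S_1=(1+P)S,\qquad S_2=(1-P)\,\psi\Big(\frac p{4K}\Big)\psi\Big(\frac q{8K^2}\Big).
$$

**Lemma 5.** *The quantity $|(g,u^2)-(g,S_1r\,S_2r)|+|(g,\tilde u^2)|$ is at most $C_*'\kappa\tau^{-1}\|R\|^2$, with $C_*'$ depending only on the spring constants, plus*
$$
O\Big(\tau^{-1}\|R\|\big[K^{-1}\mathcal D^{1/2}+(K^{-1}+\tau^{-1/4})\|R\|+\|Bu\|\big]\Big).
$$

*Proof.* By (3.5),
$$
|(g,h_1h_2)|\le\tau^{-1}\big(\kappa\|h_1\|+C_0\|\chi h_1\|\big)\|h_2\| .\tag{3.14}
$$
This handles $(g,\tilde u^2)$, because $\|\chi\tilde u\|\le\varepsilon\mathcal D^{1/2}$.

Write $\chi$ as a Fourier integral in $\xi$. For any multiplier $M$, this gives
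$$
\|[\chi,M]\|\lesssim\tau^{-1}\sup|\partial_pM| .
$$
For $M=(1+P)Z$, $S_1$ and $S_2$, the right side is $O(\tau^{-1/4})$.

The frequency supports give $(g,(Pu)^2)=0$. Hence
$$
(g,u^2)=\big(g,\ (1+P)(B+Z+S)u\cdot(1-P)u\big).
$$
The term with $B$ is $O(\tau^{-1}\|Bu\|\|R\|)$. For the term with $Z$, use (3.14) and the following consequence of (3.8):
$$
\|\chi(1+P)Zu\|\lesssim K^{-1}\big(\mathcal D^{1/2}+\|R\|\big)+\tau^{-1/4}\|R\| .
$$
The term with $S$ equals $(g,S_1u\,S_2u)$, again by the frequency supports.

On the supports of $S_1$ and $S_2$ we have $\mathsf m=1/c_1+O(\varepsilon K^{O(1)})$. Thus $S_i(u-r)$ differs from $(2c_1)^{-1}S_i(w+c_1u)$ by $O(\|R\|/K)$ in norm. It follows that
$$
\|\chi S_i(u-r)\|\lesssim\varepsilon\mathcal D^{1/2}+(K^{-1}+\tau^{-1/4})\|R\| .
$$
By (3.14), we may replace $u$ by $r$ in both factors. $\square$

**Lemma 6.** *There is a real functional $E_3$ with $|E_3|\le K^{O(1)}\tau^{-1/4}\|R\|^2$ and*
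$$
\big|E_3'+(g,S_1r\,S_2r)\big|\le K^{O(1)}\big(\tau^{-5/4}\|R\|^2+\tau^{-1}\lambda(\tau)^{1/2}\|R\|^3+\tau^{-1/4}\|f\|\|R\|\big).
$$

*Proof.* Let $\Psi$ be a fixed even cutoff, equal to $1$ on $\Sigma$ and supported in $\{|p|\ge6n\}$. Write $\mathbf p_i=(p_i,q_i)$ and $\mathbf p_3=\mathbf p_1+\mathbf p_2$. Set
$$
\Phi=\omega_\varepsilon(\mathbf p_1)+\omega_\varepsilon(\mathbf p_2)-\omega_\varepsilon(\mathbf p_3),\qquad \mu=\frac{\Psi(\mathbf p_1)S_1(\mathbf p_2)S_2(\mathbf p_3)}{i\Phi},\qquad E_3=I[\mu](g,r,r).
$$
If $\omega_\varepsilon$ is replaced by $\omega_0$, then $\Phi$ becomes
$$
\Phi_0=p_1p_2p_3\Big[\frac{c_1}8+\frac{c_2^2}{2c_1p_3^2}\Big(\frac{q_1}{p_1}-\frac{q_2}{p_2}\Big)^2\Big].
$$
On the support of the numerator of $\mu$ we have $|p_1|,|p_3|\gtrsim1$. Hence $|\Phi_0|\gtrsim|p_2|$ there.

On that support, $\Phi/p_2$ and its $\mathbf p_1$-derivatives up to order three are bounded by $K^{O(1)}$, and $(\Phi-\Phi_0)/p_2=O(\varepsilon^2K^{O(1)})$. This is immediate for $|p_2|\ge n$. For $|p_2|\le n$, use the following two facts:

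- $\omega_\varepsilon(p,q)/p$ is a smooth function of $(\varepsilon^2,p,q/p)$, and $|q_2|\le2K|p_2|$.
- $\omega_\varepsilon(\mathbf p_3)-\omega_\varepsilon(\mathbf p_1)=\int_0^1\mathbf p_2\cdot\nabla\omega_\varepsilon(\mathbf p_1+s\mathbf p_2)\,ds$, and this segment stays away from $p=0$.

It follows that $\mu$ and $\tau\partial_\tau\mu$ satisfy the hypothesis of Lemma 2 with
$$
M=K^{O(1)}|p_2|^{-1}\mathbf 1_{\{p_0\le|p_2|\le2K,\ |q_2|\le2K|p_2|\}}.
$$
For this function,
$$
\|M\|_{L^\infty}\le K^{O(1)}\tau^{3/4},\qquad \|M\|_{L^2}\le K^{O(1)}\lambda(\tau)^{1/2}.
$$
Since $\|g\|_{L^\infty}\lesssim\tau^{-1}$, the bound on $E_3$ follows.

Differentiate $E_3$ using (3.13). The linear evolutions of the three arguments multiply $\mu$ by $-i\Phi$, which gives $-(g,S_1r\,S_2r)$. We estimate the other terms by Lemma 2 and (3.11), omitting factors $K^{O(1)}$.

- The terms with $\partial_\tau\mu$ and with $(\partial_\tau+i\omega_\varepsilon)g$ are bounded by $\tau^{-5/4}\|R\|^2$.
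- The terms with $f_1$ are bounded by $\tau^{-1/4}\|f\|\|R\|$.
- When $N_u$ or $N_v$ enters through the first copy of $r$, the symbol of $\varepsilon^{-1}\nabla_i^-$ is $O(|p_2|)$. It cancels the singularity of $M$, and we obtain $\tau^{-2}\|R\|^2+\tau^{-1}\|R\|^3$.
- When they enter through the second copy, the symbols of $\mathsf m$ and $\varepsilon^{-1}\nabla_i^-$ are smooth in $\mathbf p_1$ and can be absorbed into $\mu$. The first bound of Lemma 2 gives $\tau^{-5/4}\|R\|^2$ for $N^{(1)}$. The second gives $\tau^{-1}\lambda^{1/2}\|R\|^3$ for $N^{(2)}$. $\square$

*Proof of Proposition 1.* Let $T_0=K^{C_1}$, with $C_1$ so large that every factor $K^{O(1)}\tau^{-1/4}$ above is at most $1/K$ for $\tau\ge T_0$. On $[0,T_0]$, (3.4) and (3.7) give
$$
E_0'\lesssim\langle\tau\rangle^{-1}E_0+\|f\|E_0^{1/2}.
$$
By Gronwall's inequality, this interval costs only a factor $K^{O(1)}$.

For $\tau\ge T_0$, put
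$$
E=E_0+K^{-1}E_1+K^2E_2+\alpha_1E_3 .
$$
For large $K$, this is equivalent to $\|R\|^2+K^2E_2$, with constants depending only on the spring constants. In particular $\|Bu\|\lesssim E^{1/2}/K$.

Add (3.7), (3.9), (3.12) and the identity for $E_3'$, and use (3.5) and Lemma 5. The term $\alpha_1(g,S_1r\,S_2r)$ cancels. The term $\tau^{-1}K^{-1}\mathcal D^{1/2}\|R\|$ is absorbed by $-c_3K^{-1}\tau^{-1}\mathcal D$, at the cost of $O(K^{-1}\tau^{-1}E)$. The cubic terms are $O(K^{-1}\tau^{-1}E)$ by (3.6). Therefore
$$
E'\le\Big(2C_*\kappa+\frac{C_2}K\Big)\frac E\tau+C_2K\|f\|E^{1/2},
$$
with $C_2$ independent of $C$.

Gronwall's inequality gives $\|R\|\le\Theta$ if $C$ is large enough. This improves (3.6) from $2$ to $1$ and closes the continuity argument. $\square$

### Step 4. Bound on the approximation error

We may assume $\nu<1$. Take $X$ from (3.2), with $\beta$ so small that $m\beta\le\nu/2$. Then $a$ is an average of translates of $J\Pi_\rho A$, and
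$$
\varepsilon^{-1}\dot a=-c_1J\Pi_\rho A_\xi+O(\varepsilon\rho^{-m}\langle\tau\rangle^{-1}),\qquad |b|+\varepsilon^{-1}|\dot b|\lesssim\varepsilon\rho^{-m}\langle\tau\rangle^{-1}.
$$
So (3.4) holds.

Given $\kappa>0$, put $g=-c_1J\Pi_hA_\xi$, where $h>0$ is small and independent of $\varepsilon$. We check the three conditions in (3.5) for $\tau\le\varepsilon^{-2}$.

- We have $\|(1-\Pi_h)A_\xi\|_{L^\infty}\lesssim h\|A\|_{W^{2,\infty}}$, and likewise with $\rho$ in place of $h$. This gives the first condition once $h$ and $\varepsilon$ are small.
- The function $g$ is a convolution of $JA$ with a fixed Schwartz kernel. By the second part of (1.5), $|g|\le\kappa/\tau$ for $|\xi|\ge L\tau$ if $L$ is large. For $|\xi|\le L\tau$ we have $|g|\le C_0\chi/\tau$ with a suitable $C_0$.
- By (1.3), $(\partial_\tau+i\omega_0)g=O(\tau^{-2})$ in $L^\infty$. By (1.4), $(\omega_\varepsilon-\omega_0)g=O(\varepsilon^2/\tau)=O(\tau^{-2})$.

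Let $d=\min(\sigma,\beta\delta,\nu/2)$. Choose first $\kappa$ and then $K$, both independent of $\varepsilon$, so that $\gamma\le d/8$. By Lemma 3, $\|R(0)\|\lesssim\varepsilon^d$. For $\tau\le\varepsilon^{-2+\nu}$, the same lemma gives
$$
\Theta(\tau)\lesssim\varepsilon^d\langle\tau\rangle^\gamma\lambda(\tau)^2+\varepsilon^2\rho^{-m}\langle\tau\rangle\lesssim\varepsilon^{d/2}.
$$
Proposition 1 therefore applies for small $\varepsilon$. Together with the first estimate of Lemma 3, it proves Theorem 1 with $c=d/4$. $\square$

## 4. Proof of Theorem 2

### Step 1. Decomposition

With $Q$ from Lemma 1, set
$$
X=Q|_{s=0},\qquad X^\varepsilon=Q|_{s=\tau}=X_0^\varepsilon+X_1^\varepsilon,\qquad X_0^\varepsilon=e^{-i\tau\omega_\varepsilon(D)}X_+ .
$$
By (2.2), $A=X_\xi$ satisfies (1.5), belongs to $C(\mathbb R;H^2)$, and has $A(0)\in L^r$ for every $r>1$. Since $X_\eta\in L^2$, equation (1.2) implies (1.3). The bound
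$$
\|\Lambda^{-2}\lambda(\Lambda)^4\|_{L^2(\mathbb R^2)}+\|\Lambda^{-2}\lambda(\Lambda)^4\|\lesssim\langle\tau\rangle^{-1}\lambda(\tau)^4\tag{4.1}
$$
gives the scattering statement.

We use the decomposition of Section 3 around $X^\varepsilon$, so that $U=U[X^\varepsilon]+\varepsilon^2R$. Write $X^\varepsilon-X=\int_0^\tau\partial_sQ\,ds$. Apply Plancherel's theorem to $Q_0$, and (2.2) and (4.1) to $Q_1$. This gives
$$
\|U[X^\varepsilon]-U[X]\|_{\ell^2}\lesssim\varepsilon^{5/2}\langle\tau\rangle,\qquad \|U[X^\varepsilon]-U[X_0^\varepsilon]\|_{\ell^2}\lesssim\varepsilon^{1/2}\langle\tau\rangle^{-1}\lambda(\tau)^4.\tag{4.2}
$$
In particular $\|R(0)\|\lesssim\varepsilon^\sigma$.

### Step 2. Residual terms

The function $\varepsilon X_0^\varepsilon$ solves the harmonic lattice equations exactly. Hence the linear terms in (3.3) need to be applied only to $X_1^\varepsilon$.

For fixed $s$, the function $Q$ solves (1.2) and $Q_0$ solves its linearization at zero. Also $\partial_\tau X_1^\varepsilon=(\partial_\tau+\partial_s)Q_1$. It follows that
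$$
f_1=2c_1\partial_\xi\partial_sQ_1|_{s=\tau}+\varepsilon^2\mathcal R_1(X_1^\varepsilon)+\varepsilon^2\mathcal R_2(X^\varepsilon),\qquad f_2=\varepsilon^3\mathcal R_3(X^\varepsilon).
$$
By (2.2), every term is $O(\varepsilon^2\Lambda^{-2}\lambda(\Lambda)^4)$. Then (4.1) gives
$$
\|f\|\lesssim\varepsilon^2\langle\tau\rangle^{-1}\lambda(\tau)^4\qquad\text{for all }\tau\ge0 .\tag{4.3}
$$

### Step 3. Energy estimates

Condition (3.4) follows from (2.2). Let $g$ be the contribution of $X_0^\varepsilon$ to $\varepsilon^{-1}\dot a$:
$$
g=\varepsilon^{-1}(-c_1\partial_\xi+\varepsilon^2\partial_\tau)\big[X_0^\varepsilon(\xi+\varepsilon,\eta,\tau)-X_0^\varepsilon(\xi,\eta,\tau)\big].
$$
Its Fourier transform is supported in $\Sigma=\operatorname{supp}\widehat X_+$, and $(\partial_\tau+i\omega_\varepsilon)g=0$. For $\tau\ge1$, (2.2) gives
$$
|g|\lesssim\Lambda^{-1}\lesssim\chi/\tau,\qquad |\varepsilon^{-1}\dot a-g|\lesssim\tau^{-3/2},\qquad |\varepsilon^{-1}\dot b|\lesssim\varepsilon/\tau .
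$$
Thus (3.5) holds for all $\tau\ge1$, with $\kappa=O(\varepsilon)$ and with $C_0$ independent of $\varepsilon$. We may therefore let $K$ depend on $\varepsilon$.

### Step 4. Bound on the approximation error

Let $C$ be the constant of Proposition 1. Take $K=\varepsilon^{-c}$, with $0<c\le1/C$ so small that
$$
(C+5)c\le\sigma-\sigma',\qquad (C+1)c<\sigma'.
$$
Then $\gamma\lesssim\varepsilon^c$. For $\tau\le\exp(\varepsilon^{-c})$ we therefore have $\langle\tau\rangle^\gamma\lesssim1$ and $\lambda(\tau)\lesssim\varepsilon^{-c}$. By (4.3),
$$
\Theta(\tau)\lesssim\varepsilon^{-Cc}\big(\varepsilon^\sigma+\varepsilon^{2-5c}\big)\lesssim\varepsilon^{\sigma'},\qquad K^C\Theta\lambda^{1/2}\lesssim\varepsilon^{\sigma'-(C+1)c}\to0 .
$$
Proposition 1 gives
$$
\|U-U[X^\varepsilon]\|_{\ell^2}\lesssim\varepsilon^{1/2+\sigma'}\tag{4.4}
$$
on this whole interval. Combining (4.4) with (4.2) proves (1.6) and (1.7).

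Finally, let $\tau=s_0\varepsilon^{-2}$. By (4.4), (2.2) and (4.1),
$$
U-U[X]=U[Y]+o(\varepsilon^{1/2})\quad\text{in }\ell^2,\qquad Y=\big(e^{-i\tau\omega_\varepsilon(D)}-e^{-i\tau\omega_0(D)}\big)X_+ .
$$
The function $Y$ has fixed compact Fourier support. Hence
$$
\varepsilon^{-1}\|U[Y]\|_{\ell^2}^2=(1+c_1^2)\|Y_\xi\|_{L^2}^2+O(\varepsilon).
$$
By (1.4), $\tau(\omega_\varepsilon-\omega_0)\to s_0\omega_1$ uniformly on that support, and (1.8) follows. The function $\omega_1$ is analytic and nonconstant on each half-plane $\pm p>0$. So $e^{-is_0\omega_1}\ne1$ almost everywhere, and the limit is positive unless $X_+=0$. $\square$

## 5. Conclusion

For dispersing waves of the vector FPU system, the KP-II approximation lasts up to the time scale $\varepsilon^{-5}$, rather than $\varepsilon^{-3}$. For the waves of Theorem 2 it fails on that scale only because of the next term in the linear dispersion relation. With this phase corrected, the description stays valid for exponentially long times and is stable under rough perturbations in the energy space.

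Three questions are left open. The first is to prove (1.5) for all smooth localized data of the KP-II equation, which would make Theorem 1 unconditional for such data. The second concerns $c_2\ge c_1$ with $\alpha_2\ne0$, where shear waves can keep pace with the KP wave and Lemma 4 is not available. The third is whether (1.7) holds for all times when the perturbation is also localized.
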